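\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cu}{\mathcal{U}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\lr}{\longrightarrow}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Stability of the Poincar\'e Bundle\\ via an Unramified Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balaji, Brambila Paz and Newstead proved that a Poincar\'e bundle on
$C\times M_\xi$ is stable for every polarisation. Here $C$ is a smooth
complex projective curve of genus at least $2$, and $M_\xi$ is a moduli
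space of stable bundles on $C$ with fixed determinant and with coprime
rank and degree. We give a short proof which uses a single curve in
$M_\xi$, obtained from an unramified cyclic covering of $C$. It needs no
spectral curves, Hecke correspondences, loop groups or estimates for
the codimension of unstable loci. We also obtain stability for every
polarisation when the determinant is allowed to vary.
\end{abstract}

\section*{Introduction}

The universal bundle attached to a fine moduli space of stable bundles
on a curve is again stable. This was discovered by Balaji, Brambila Paz
and Newstead \cite{BBN}. The purpose of this note is to give a simpler
proof of their theorem.

To fix notation, take a smooth connected complex projective curve $C$
of genus $g\ge2$, coprime integers $n\ge2$ and $d$, and a line bundle
$\xi$ of degree $d$ on $C$. (In rank $1$ there is nothing to prove.)
Write $M$ for the moduli space of stable bundles of rank $n$ and degree
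$d$, and $M_\xi\subset M$ for the locus where the determinant is $\xi$.
Let $\cu$ and $\cu_\xi$ be Poincar\'e bundles on $C\times M$ and
$C\times M_\xi$, and put $\cu_{\xi,x}=\cu_\xi|_{\{x\}\times M_\xi}$.
On a smooth projective variety $X$ with an ample divisor $H$, the slope
of a non-zero torsion-free sheaf $F$ is
$\mu(F)=c_1(F)\cdot H^{\dim X-1}/\rk F$. A bundle $V$ is
\emph{$H$-stable} if $\mu(F)<\mu(V)$ whenever $F\subset V$ and
$0<\rk F<\rk V$, and \emph{$H$-semistable} if the weak inequality holds.

The difficulty lies in showing that $\cu_{\xi,x}$ is semistable. We know
of three earlier methods, each of which restricts this bundle to
varieties passing through a general point of the moduli space. In
\cite{BBN} one uses the Prym variety of a spectral curve. One needs to
know that it dominates $M_\xi$ by a map defined outside codimension $2$
\cite{BNR}, and how the theta divisor pulls back \cite{Li}. Biswas,
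Brambila-Paz and Newstead \cite{BiBN} use the Hecke correspondence when
$g\ge3$, and Bhosle \cite{Bh1} extends this to $g\ge2$ and to nodal
curves. That argument rests on the existence of $(0,1)$-stable bundles,
which comes from a count of parameters, and on the stability of the
cotangent bundle of projective space. The shortest argument is that of
Biswas, G\'omez and Hoffmann \cite{BGH}, who pull back to the affine
Grassmannian. It invokes the uniformisation theorem and the Picard
groups of the affine Grassmannian and of the moduli stack. The passage
from the stack to the moduli space then takes a codimension estimate,
and the case $g=n=2$ is excluded there. The last two methods also apply
beyond the coprime case, which we do not consider.

We prove the following two statements.

\medskip\noindent
{\bf Theorem \ref{main}.} {\it For every ample divisor $H$ on
$C\times M_\xi$, the bundle $\cu_\xi$ is $H$-stable.}

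\medskip\noindent
{\bf Theorem \ref{varying}.} {\it For every ample divisor $H$ on
$C\times M$, the bundle $\cu$ is $H$-stable.}

\medskip\noindent
The first is \cite[Theorem 1.5]{BBN}. The second contains
\cite[Theorem 1.6]{BBN}, where $H$ is a positive combination of an ample
divisor on $C$ and the generalised theta divisor.

Our observation is that there is no need to reach a general point of
$M_\xi$. Under a connected unramified cyclic covering of degree $n$,
\emph{every} line bundle of degree $d$ has stable direct image. This
gives at once a complete curve in $M_\xi$ on which each $\cu_{\xi,x}$
is a sum of line bundles of equal degree. A destabilising subsheaf $F$
of rank $r$ would give a section of
$(\det F)^{-1}\otimes\bigwedge^r\cu_{\xi,x}$, a bundle which is negative
on the curve. The section must then vanish along the curve. But the
cotangent bundle of $M_\xi$ embeds in a sum of bundles
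$\End\cu_{\xi,x_i}$, and the same splitting forces all the derivatives
of the section to vanish along the curve too. So the section is zero, a
contradiction.

The separate ingredients are not new. Direct images under unramified
cyclic coverings were studied by Narasimhan and Ramanan \cite{NR2}. The
splitting of a direct image over an unramified point and the reduction
to slices (Lemma \ref{product}) are used in \cite{BBN}, and the standard
passage to an exterior power is used in \cite{BGH}. Taking the leading
term of a section along a subvariety with positive normal bundle is a
classical device; see \cite{H}, and \cite{O,La} for related results.
A Prym subvariety and its conormal spaces also occur, for a different
purpose, in the recent preprint \cite{KS}. What appears to be new is
that these ingredients suffice to prove the theorem.

The whole proof of Theorem \ref{main} is in \S1. In \S2 we let the
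determinant vary.

\section{Stability of $\cu_\xi$}

Let $K$ be the canonical bundle of $C$, and let $p$ and $p_C$ be the
projections of $C\times M_\xi$ to $M_\xi$ and $C$. Besides the universal
property of $\cu_\xi$, we use two standard facts about the moduli space.
\begin{itemize}
\item[(A)] $M_\xi$ is a smooth irreducible projective variety, and
$\Pic M_\xi\cong\mathbb Z$ is generated by an ample divisor $\Theta$
\cite{R,DN}.
\item[(B)] The cotangent bundle of $M_\xi$ is
$\Omega\cong p_*(\ad\cu_\xi\otimes p_C^*K)$, with fibre
$H^0(C,\ad E\otimes K)$ at $E$. Here $\ad$ denotes trace-free
endomorphisms. This is the Serre dual of the usual isomorphism
$TM_\xi\cong R^1p_*\ad\cu_\xi$ (see \cite{NR1}).
\end{itemize}

Say that a bundle on a smooth projective curve is \emph{split of slope
$e$} if it is a direct sum of line bundles of degree $e$. Duals, tensor
products, symmetric powers and exterior powers of such bundles are again
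of this kind, with the evident slopes. If $e<0$, there are no non-zero
sections.

We first construct the curve.

\begin{lemma}\label{curve}
There are a smooth connected projective curve $T$, a non-constant
morphism $f:T\to M_\xi$ and an integer $e$ such that $f^*\cu_{\xi,x}$ is
split of slope $e$ for every $x\in C$.
\end{lemma}

\begin{proof}
A surjection $\pi_1(C)\to\mathbb Z/n$ defines a connected unramified
Galois covering $\pi:C'\to C$ of degree $n$. For $L\in\Pic^d C'$ we have
\begin{equation}\label{galois}
\pi^*\pi_*L\cong\bigoplus_{\sigma\in\mathbb Z/n}\sigma^*L,
\end{equation}
which is semistable of slope $d$. Hence $\pi_*L$ is semistable of rank
$n$ and degree $d$, and it is stable because $n$ and $d$ are coprime. It
also follows from (\ref{galois}) that $\pi_*L$ determines $L$ up to the
finitely many choices $\sigma^*L$.

The morphism $\Pic^dC'\to\Pic^dC$, $L\mapsto\det\pi_*L$, is surjective,
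since
\[
\det\pi_*(L\otimes\pi^*A)\cong(\det\pi_*L)\otimes A^n
\qquad(A\in\Pic^0C).
\]
Its fibre over $\xi$ therefore has dimension at least
$g(C')-g=(n-1)(g-1)>0$. Let $T$ be the normalisation of an irreducible
projective curve in this fibre, and let $\cl$ on $C'\times T$ be the
pull-back of a Poincar\'e line bundle. The family $(\pi\times1)_*\cl$
defines a morphism $f:T\to M_\xi$, which has finite fibres by the first
paragraph. After twisting $\cl$ by a line bundle from $T$, we have
$(1\times f)^*\cu_\xi\cong(\pi\times1)_*\cl$. As $\pi$ is unramified,
\[
f^*\cu_{\xi,x}\cong\bigoplus_{y\in\pi^{-1}(x)}\cl|_{\{y\}\times T}.
\]
The degree of $\cl|_{\{y\}\times T}$ is independent of $y$, since $C'$
is connected.
\end{proof}

We fix this morphism $f$ for the rest of the section.

\begin{lemma}\label{cotangent}
$f^*\Omega$ is a subbundle of a bundle $G$ which is split of slope $0$.
\end{lemma}

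\begin{proof}
Choose distinct points $x_1,\dots,x_{2g-1}\in C$. By (B), evaluation at
these points gives a homomorphism
\[
\Omega\lr\bigoplus_i\End\cu_{\xi,x_i}\otimes K_{x_i}.
\]
On the fibre at $E$, its kernel is contained in
$\Hom(E,E\otimes K(-\sum x_i))$. This space is zero, because $E$ is
stable and $\deg K(-\sum x_i)=-1$. So the homomorphism is injective on
every fibre. Now pull back by $f$ and apply Lemma \ref{curve}.
\end{proof}

\begin{lemma}\label{vanishing}
Let $W$ be a vector bundle on $M_\xi$ such that $f^*W$ is split of
negative slope. Then $H^0(M_\xi,W)=0$.
\end{lemma}

\begin{proof}
Suppose that $s$ is a non-zero section. Since $M_\xi$ is smooth and
irreducible, $s$ has finite order of vanishing at every point. Let
$k\ge0$ be the least of its orders at the points of $f(T)$. Consider the
exact sequence of jet bundles
\[
0\lr S^k\Omega\otimes W\lr J^kW\lr J^{k-1}W\lr0,
\]
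where $J^{-1}W=0$, and pull it back to $T$. By the choice of $k$, the
$k$-jet of $s$ gives a non-zero section of $f^*J^kW$ whose image in
$f^*J^{k-1}W$ vanishes at every point. It is therefore a non-zero
section of
\[
f^*(S^k\Omega\otimes W)\subset S^kG\otimes f^*W,
\]
with $G$ as in Lemma \ref{cotangent}. This is impossible, since
$S^kG\otimes f^*W$ is split of negative slope.
\end{proof}

\begin{proposition}\label{slice}
Let $V$ be a vector bundle on $M_\xi$ such that $f^*V$ is split of some
slope $e$. Then $V$ is $\Theta$-semistable. In particular,
$\cu_{\xi,x}$ is $\Theta$-semistable for every $x\in C$.
\end{proposition}

\begin{proof}
Let $F\subset V$ have rank $r>0$. Taking double duals in
$\bigwedge^rF\to\bigwedge^rV$ gives a non-zero section of
\[
W=(\det F)^{-1}\otimes\textstyle\bigwedge^rV.
\]
By (A) we can write $\det F=\co(a\Theta)$ and $\det V=\co(b\Theta)$. The
integer $t=\deg f^*\co(\Theta)$ is positive, because $f$ is not
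constant. Now $e=bt/\rk V$, so $f^*W$ is split of slope
\[
re-at=rt\left(\frac{b}{\rk V}-\frac ar\right).
\]
By Lemma \ref{vanishing} this number is non-negative. Thus
$\mu(F)\le\mu(V)$.
\end{proof}

It remains to pass from the slices to the product. The next lemma is
essentially \cite[Lemma 1.2]{BBN}, and we include its proof.

\begin{lemma}\label{product}
Let $X$ and $Y$ be smooth projective varieties of positive dimension,
with ample divisors $H_X$ and $H_Y$, and let $V$ be a vector bundle on
$X\times Y$. If every $V|_{X\times\{y\}}$ is $H_X$-stable and every
$V|_{\{x\}\times Y}$ is $H_Y$-semistable, then $V$ is
$(H_X+H_Y)$-stable.
\end{lemma}

\begin{proof}
It is enough to test saturated subsheaves $F\subset V$ with
$0<\rk F<\rk V$. Put $D=c_1(V)/\rk V-c_1(F)/\rk F$, $l=\dim X$ and
$m=\dim Y$. Only two terms survive in the expansion of
$(H_X+H_Y)^{l+m-1}$, and they give
\[
\mu(V)-\mu(F)=
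\alpha\,\bigl(D|_{X\times\{y\}}\cdot H_X^{l-1}\bigr)
+\beta\,\bigl(D|_{\{x\}\times Y}\cdot H_Y^{m-1}\bigr)
\]
with $\alpha,\beta>0$. Now $F$ is a subbundle outside a closed set of
codimension at least $2$, and for general $x$ and $y$ both slices meet
this set in codimension at least $2$. On each slice, the image of $F$ in
the restriction of $V$ thus has the same rank as $F$, and its
determinant is the restriction of $\det F$. By hypothesis, the first
term on the right is positive and the second is non-negative.
\end{proof}

For any smooth connected projective variety $X$, we have
\begin{equation}\label{pic}
\Pic(X\times M_\xi)=\Pic X\oplus\mathbb Z\Theta.
\end{equation}
Indeed, by (A) a line bundle restricts to $\co(b\Theta)$ on
$\{x\}\times M_\xi$. The integer $b$ is determined by the degree, so it
is independent of $x$, and the see-saw theorem applies.

\begin{theorem}\label{main}
For every ample divisor $H$ on $C\times M_\xi$, the bundle $\cu_\xi$ is
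$H$-stable.
\end{theorem}

\begin{proof}
By (\ref{pic}), $H\sim H_C+b\Theta$, and restriction to the slices shows
that $H_C$ is ample and $b>0$. The restriction of $\cu_\xi$ to
$C\times\{E\}$ is the stable bundle $E$. Its restriction to
$\{x\}\times M_\xi$ is semistable by Proposition \ref{slice}. Now apply
Lemma \ref{product}.
\end{proof}

\begin{remark}
Proposition \ref{slice} applies equally to $\End\cu_{\xi,x}$, so the
direct summand $\ad\cu_{\xi,x}$ is semistable. This is the only other
fact for which \cite{BBN} uses spectral curves. The results of
\cite[\S\S2--3]{BBN} on $\ad\cu_\xi$ and on the deformations of
$\cu_\xi$, which we do not reprove, thus become independent of them. So
does the proof by Lange and Newstead \cite[Proposition 2.1]{LN} that
$\cu_{\xi,x}$ is stable.
\end{remark}

\section{Stability of $\cu$}

Let $J=\Pic^0C$ and let $q:C\times J\to C$ be the projection. We shall
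work on the finite covering $J\times M_\xi$ of the smooth projective
variety $M$. One more lemma is needed.

\begin{lemma}\label{jacobian}
If $E$ is a stable bundle of rank $n$ on $C$, then $q^*E$ is $H$-stable
for every ample divisor $H$ on $C\times J$.
\end{lemma}

\begin{proof}
Suppose first that $H$ is a sum of divisors from the two factors. As
$q^*E$ is trivial on each $\{x\}\times J$, the assertion follows from
Lemma \ref{product} (compare \cite[Theorem 5.4]{Bh2}).

For arbitrary $H$ we use the theorem of Narasimhan and Seshadri
\cite{NS}: a bundle of rank $n$ on a curve of genus at least $2$ is
stable if and only if its projectivisation comes from an irreducible
representation of the fundamental group in $PU(n)$. Let $F\subset q^*E$
be saturated, with $0<\rk F<n$. Choose $k$ with $kH$ very ample. Then
$g$ general members of $|kH|$ cut out a smooth connected curve $Z$,
along which $F$ is a subbundle. By the Lefschetz hyperplane theorem,
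$\pi_1(Z)$ surjects onto $\pi_1(C\times J)$, and hence onto $\pi_1(C)$.
So $Z$ has genus at least $2$, and the representation attached to $E$
remains irreducible on $\pi_1(Z)$. Thus $q^*E|_Z$ is stable. Since
degrees on $Z$ are $k^g$ times $H$-degrees, $\mu(F)<\mu(q^*E)$.
\end{proof}

\begin{theorem}\label{varying}
For every ample divisor $H$ on $C\times M$, the bundle $\cu$ is
$H$-stable.
\end{theorem}

\begin{proof}
The morphism
\[
\tau:C\times J\times M_\xi\lr C\times M,\qquad
(x,A,E)\longmapsto(x,A\otimes E),
\]
is finite and surjective, because $A\mapsto A^n$ is an isogeny of $J$.
It is flat, since both varieties are smooth. By the universal property,
$\tau^*\cu$ is the tensor product of a line bundle with the pull-back
$V$ of $\cu_\xi$ under the projection to $C\times M_\xi$.

By (\ref{pic}), the ample class $\tau^*H$ has the form $H'+b\Theta$,
with $H'$ ample on $C\times J$ and $b>0$. The restrictions of $V$ to the
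slices of $(C\times J)\times M_\xi$ are the bundles $q^*E$ and
$\cu_{\xi,x}$. The former are $H'$-stable by Lemma \ref{jacobian}, and
the latter are semistable by Proposition \ref{slice}. By Lemma
\ref{product}, $V$ is $\tau^*H$-stable, and hence so is $\tau^*\cu$.
Finally, $\tau^*$ takes subsheaves of $\cu$ to subsheaves of
$\tau^*\cu$ of the same rank, and multiplies all slopes by $\deg\tau$.
Therefore $\cu$ is $H$-stable.
\end{proof}

\begin{remark}
If $H$ is a sum of divisors from $C$ and $M$, as in
\cite[Theorem 1.6]{BBN}, then $H'$ is a sum of divisors from $C$ and
$J$. In that case only the first paragraph of the proof of Lemma
\ref{jacobian} is used, and the theorems of Lefschetz and of Narasimhan
and Seshadri are not needed.
\end{remark}

\begin{thebibliography}{BiBN}

\bibitem[BBN]{BBN} V. Balaji, L. Brambila Paz and P. E. Newstead,
\emph{Stability of the Poincar\'e bundle}, Math. Nachr. 188 (1997),
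5--15. Statement numbers refer to the preprint arXiv:alg-geom/9506011.

\bibitem[BNR]{BNR} A. Beauville, M. S. Narasimhan and S. Ramanan,
\emph{Spectral curves and the generalised theta divisor}, J. Reine
Angew. Math. 398 (1989), 169--179.

\bibitem[Bh1]{Bh1} U. N. Bhosle, \emph{Poincar\'e bundle for the fixed
determinant moduli space on a nodal curve}, arXiv:2012.06811.

\bibitem[Bh2]{Bh2} U. N. Bhosle, \emph{Picard bundles and twisted Picard
bundles on the Jacobian of a curve}, arXiv:2602.19152.

\bibitem[BiBN]{BiBN} I. Biswas, L. Brambila-Paz and P. E. Newstead,
\emph{Stability of projective Poincar\'e and Picard bundles}, Bull.
London Math. Soc. 41 (2009), 458--472; arXiv:0805.4131.

\bibitem[BGH]{BGH} I. Biswas, T. L. G\'omez and N. Hoffmann,
\emph{Stability of the Poincar\'e bundle}, arXiv:1701.04649.

\bibitem[DN]{DN} J.-M. Drezet and M. S. Narasimhan, \emph{Groupe de
Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les
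courbes alg\'ebriques}, Invent. Math. 97 (1989), 53--94.

\bibitem[H]{H} R. Hartshorne, \emph{Ample subvarieties of algebraic
varieties}, Lecture Notes in Math. 156, Springer, 1970.

\bibitem[KS]{KS} \emph{K-stability of moduli spaces of rank-two bundles
over curves}, preprint, arXiv:2612.49442.

\bibitem[LN]{LN} H. Lange and P. E. Newstead, \emph{On Poincar\'e
bundles of vector bundles on curves}, Manuscripta Math. 117 (2005),
173--181; arXiv:math/0411573.

\bibitem[La]{La} C.-C. Lau, \emph{On nef subvarieties},
arXiv:1609.07797.

\bibitem[Li]{Li} Y. Li, \emph{Spectral curves, theta divisors and Picard
bundles}, Internat. J. Math. 2 (1991), 525--550.

\bibitem[NR1]{NR1} M. S. Narasimhan and S. Ramanan, \emph{Deformations
of the moduli space of vector bundles over an algebraic curve}, Ann. of
Math. 101 (1975), 391--417.

\bibitem[NR2]{NR2} M. S. Narasimhan and S. Ramanan, \emph{Generalised
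Prym varieties as fixed points}, J. Indian Math. Soc. 39 (1975), 1--19.

\bibitem[NS]{NS} M. S. Narasimhan and C. S. Seshadri, \emph{Stable and
unitary vector bundles on a compact Riemann surface}, Ann. of Math. 82
(1965), 540--567.

\bibitem[O]{O} J. C. Ottem, \emph{On subvarieties with ample normal
bundle}, arXiv:1309.2263.

\bibitem[R]{R} S. Ramanan, \emph{The moduli spaces of vector bundles
over an algebraic curve}, Math. Ann. 200 (1973), 69--84.

\end{thebibliography}

\end{document}
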